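# A short proof of the lower bound for large transversal fluctuations in exponential last-passage percolation and the inverse-gamma polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved that the geodesic of exponential last-passage percolation, and the path of the inverse-gamma polymer, deviate from the diagonal by $tr^{2/3}$ at a prescribed level $r$ with probability at least $e^{-Ct^3}$. We give a short proof for both models and the whole range of parameters. The only result about the models that we quote is the Burke property.

## 1. The theorem and earlier work

Let $(X_z)_{z\in\mathbb Z^2}$ be i.i.d. weights. For an up-right path $\gamma$ put $X(\gamma)=\sum_{z\in\gamma}X_z$, including both endpoints. We treat two models, in which $\gamma$ ranges over the up-right paths from $u$ to $v$.

* **Last-passage percolation (LPP).** Here $X_z\sim\mathrm{Exp}(1)$ and $L(u,v)=\max_\gamma X(\gamma)$. The almost surely unique maximizer is the geodesic. In this model we set $\mu=1$.
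* **The inverse-gamma polymer.** Here $e^{-X_z}\sim\mathrm{Gamma}(\mu)$ for a fixed $\mu>0$, and $L(u,v)=\log\sum_\gamma e^{X(\gamma)}$. The quenched measure is $Q_{u,v}(\gamma)=e^{X(\gamma)-L(u,v)}$.

If there is no path, $L(u,v)=-\infty$. Write $\mathbf 0=(0,0)$ and $\mathbf n=(n,n)$. Let $\ell_r(\gamma)=\min\{i:(i,r)\in\gamma\}$ be the column at which $\gamma$ enters row $r$. All constants depend only on the model and $\mu$. The positive constants $c,C$ may change from line to line.

**Theorem 1.** *There are $c_0,C>0$ such that the following hold for all integers $n,r$ with $1\le r\le n/2$ and all $1\le t\le c_0r^{1/3}$.*

*(a) In LPP, the geodesic $\gamma^*$ from $\mathbf 0$ to $\mathbf n$ satisfies*
$$\mathbb P\big(\ell_r(\gamma^*)-r\ge tr^{2/3}\big)\ge e^{-Ct^3}.$$

*(b) In the polymer,*
$$\mathbb P\Big(Q_{\mathbf 0,\mathbf n}\{\ell_r-r\ge tr^{2/3}\}\ge 1-e^{-t^2r^{1/3}}\Big)\ge e^{-Ct^3},$$
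*and consequently $\mathbb E\,Q_{\mathbf 0,\mathbf n}\{\ell_r-r\ge tr^{2/3}\}\ge e^{-(C+1)t^3}$.*

These are Theorems 1.1 and 1.2 of Shen [16], with one necessary correction. The quenched bound is printed there with $1-e^{-C_1t^2n^{1/3}}$. When $r\ge\delta n$, that form follows from (b) with $C_1=\delta^{1/3}$. When $r$ is fixed and $n\to\infty$ it is false, as we show in Section 6. The estimates inside the proof in [16] also have $r^{1/3}$.

### Earlier work

Hammond and Sarkar [10] proved a lower bound of this order for the maximal deviation of a geodesic in Poissonian LPP. Agarwal [1] proved one for the maximal deviation of an initial segment in exponential LPP. Neither result prescribes the level at which the deviation occurs. Semi-infinite geodesics and polymers were treated in [15] and [13].

After [16], Agarwal and Basu [2] found the sharp constant in the exponent at the midpoint of the LPP geodesic, for $t$ up to a small power of $n$. Sharp results for the directed landscape are in [8, 17]. To my knowledge, [16] contains the only previous proof that covers the whole range of $r$ and $t$, or the finite polymer.

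That proof starts from the Burke property and exit-point bounds for the stationary models. It also uses:

* Busemann functions, semi-infinite geodesics and semi-infinite polymer measures;
* the non-crossing of primal and dual paths;
* variance bounds for the stationary models.

It then perturbs a Busemann boundary on two intervals, and four lemmas locate the primal and dual paths in the perturbed environment.

### What is new

The contribution of this paper is a proof that needs none of the three listed tools, and no analysis of paths in a perturbed environment. It rests on three observations.

1. **Symmetry makes the problem local.** It suffices to keep the path out of a central window of width of order $k\approx tr^{2/3}$ on one antidiagonal. This happens as soon as one point just outside the window beats all points inside it.

2. **A cubic error is smaller than a quadratic cost.** Near the window, the increments of the passage-time profile dominate those of a random walk with drift of order $-Bk/r$, except with probability about $e^{-cB^3t^3}$. That walk climbs across the window with probability at least $e^{-CB^2t^3}$. For a large constant $B$ we can simply subtract the first probability from the second.

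3. **Two starting points select a side.** A polymer that avoids the window might split its mass between the two sides. Of two polymers started to the left and to the right of the origin, one must concentrate on its own side. This is needed only for (b).

The random walk comparison is a known tool. We reprove it in Section 5, together with the exit-point bound behind it. Changes of measure for stationary increments go back to Balázs and Seppäläinen [5] and are also used in [16]. Reflection symmetry is used, in a different way, in [1].

## 2. Two standard tools

**Path crossing.** Write $u\preceq u'$ if $u'$ lies weakly to the right of and weakly below $u$. In both models, and for arbitrary real weights,
$$L(u,v')+L(u',v)\le L(u,v)+L(u',v')\qquad\text{if }u\preceq u',\ v\preceq v'. \tag{1}$$
Indeed, a path from $u$ to $v'$ and a path from $u'$ to $v$ must share a vertex. Exchanging their tails after the first shared vertex is injective and preserves the total weight.

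**Random walk comparison.** The *profile* is
$$F_m(x)=L\big(\mathbf 0,(m+x,m-x)\big),\qquad x\in\mathbb Z,\ |x|\le m.$$
Its law is invariant under $x\mapsto-x$.

For $|\theta|<\mu/2$, let $\nu_\theta$ be the exponential law of rate $\frac12-\theta$ in LPP, and the law of $-\log\mathrm{Gamma}(\frac\mu2-\theta)$ in the polymer. Then $\nu_\theta(du)=e^{\theta u-\Lambda(\theta)}\nu_0(du)$, where respectively
$$\Lambda(\theta)=-\log(1-2\theta)\qquad\text{or}\qquad\Lambda(\theta)=\log\frac{\Gamma(\mu/2-\theta)}{\Gamma(\mu/2)}.$$
In both cases $\Lambda''>0$ and $\Lambda'''>0$.

A *$\theta$-walk* is a process $S$ with i.i.d. increments distributed as $I-J$, where $I\sim\nu_\theta$ and $J\sim\nu_{-\theta}$ are independent. Only its increments will matter. Its drift is $d(\theta)=\Lambda'(\theta)-\Lambda'(-\theta)$, and
$$c\le d(\theta)/\theta\le C,\qquad \operatorname{Var}(I-J)\le C\qquad\text{for }0<|\theta|\le\mu/4. \tag{2}$$
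The density of $\nu_{-\theta}\otimes\nu_\theta$ with respect to $\nu_\theta\otimes\nu_{-\theta}$ is $e^{-2\theta(I-J)}$. So on an interval $[x,y]$, the density of the $(-\theta)$-walk with respect to the $\theta$-walk is
$$e^{-2\theta(S(y)-S(x))}. \tag{3}$$

**Lemma 2 (comparison).** *There are constants $K\ge\max(1,6/\mu)$ and $c>0$ with the following property. Let $m\ge1$ and $0<|\theta|\le1/K$, and put*
$$y_\theta=\lfloor|\theta|m/K\rfloor\ \text{ if }\theta<0,\qquad y_\theta=\lfloor-K\theta m\rfloor\ \text{ if }\theta>0.$$
*Then $F_m$ can be coupled with a $\theta$-walk $S$ so that, with probability at least $1-2e^{-c|\theta|^3m}$,*
$$F_m(y)-F_m(x)\ge S(y)-S(x)-1\qquad\text{for all }-m\le x\le y\le y_\theta. \tag{4}$$

Comparisons of this kind appear in work of Cator and Pimentel [7]. See also [3], and [6, Theorem 3.28] for the polymer.

## 3. Three estimates for the profile

Let $A$ be a large constant, and let $k,r$ be positive integers with
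$$Ar^{2/3}\le k\le r/A. \tag{5}$$
Define a height and a cost by
$$h=k^2/r,\qquad \tau=k^3/r^2.$$
By (5), $h\ge A^2k^{1/3}$ and $\tau\ge A^3$.

**Lemma 3.** *There are constants $M,C_1>0$ and $c_1\in(0,1]$ such that the following hold whenever $A$ is large enough and (5) is satisfied.*

*(i) With probability at least $0.95$, $\ F_r(y)-F_r(x)\ge-Mh$ for all $-6k\le x\le y\le6k$.*

*(ii) With probability at least $0.95$, $\ F_r(-k)-F_r(-3k)\ge c_1h$.*

*(iii) For each $m\ge r$, with probability at least $e^{-C_1\tau}$, $\ F_m(4k)-F_m(x)\ge(M+3)h$ for all $|x|\le3k$.*

*Proof.* We use $\theta=\beta k/r$ for three constant values of $\beta$, so that
$$\theta k=\beta h,\qquad\theta^2k=\beta^2\tau,\qquad|\theta|^3r=|\beta|^3\tau.$$
We choose $A$ after these values. Thus we may assume that $|\theta|\le1/K$, that $6k\le r$, and that $h$ and $\tau$ are as large as needed.

Let $\mathcal N_\theta$ be the event that a walk $S$ follows the slope $d(\theta)$, in the sense that
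$$\big|S(y)-S(x)-d(\theta)(y-x)\big|\le\tfrac12|d(\theta)|k\qquad\text{for all }x,y\in[-6k,6k].$$
By Kolmogorov's maximal inequality and (2), a $\theta$-walk satisfies $\mathcal N_\theta$ with probability at least $1-C/(\beta^2\tau)\ge0.99$. So in the coupling of $F_r$ with a $\theta$-walk, $\mathcal N_\theta$ and (4) hold together with probability at least
$$0.99-2e^{-c|\beta|^3\tau}\ge0.95.$$

(i) Take $\beta=-6K$, so that $y_\theta=6k$. On the event just described,
$$F_r(y)-F_r(x)\ge-13|d(\theta)|k-1\ge-Mh$$
for a suitable constant $M$.

(ii) Take $\beta=1/K$, so that $y_\theta=-k$. On the corresponding event,
$$F_r(-k)-F_r(-3k)\ge\tfrac32d(\theta)k-1\ge c_1h$$
for a suitable constant $c_1\in(0,1]$.

(iii) Take $\beta=B\ge6K$, and now couple $F_m$ with a $(-\theta)$-walk $S$. Since $m\ge r$, we have $y_{-\theta}\ge6k$, and (4) fails with probability at most $2e^{-cB^3\tau}$.

This walk has negative drift, and we ask it to follow the positive slope $d(\theta)$. On $\mathcal N_\theta$ we have $S(6k)-S(-6k)\le13\,d(\theta)k$. Hence (3) and (2) give
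$$\mathbb P(S\text{ satisfies }\mathcal N_\theta)\ge0.99\,e^{-26\,\theta d(\theta)k}\ge0.99\,e^{-CB^2\tau}.$$
So $\mathcal N_\theta$ and (4) hold together with probability at least
$$0.99\,e^{-CB^2\tau}-2e^{-cB^3\tau}. \tag{6}$$
When they do, for all $|x|\le3k$,
$$F_m(4k)-F_m(x)\ge\tfrac12d(\theta)k-1\ge cBh-1. \tag{7}$$

The constants $c,C$ in (6) and (7) do not depend on $B$. Fix $B\ge6K$ with $cB\ge\max(2C,M+4)$. Then the right side of (7) is at least $(M+3)h$. Since $\tau$ is large, (6) is at least $e^{-2CB^2\tau}$. Take $C_1=2CB^2$. ∎

## 4. Proof of Theorem 1

Fix a large constant $A$, and set $c_0=1/(2A^2)$ and $k=\lceil Atr^{2/3}\rceil$. Then (5) holds, and
$$\tau\le8A^3t^3,\qquad h\ge A^2t^2r^{1/3}. \tag{8}$$

Let $z_x=(r+x,r-x)$. For a path $\gamma$ crossing this antidiagonal, let $\xi(\gamma)$ be the unique $x$ with $z_x\in\gamma$. If a path from $\mathbf 0$ to $\mathbf n$ has $\xi>k$, it reaches column $r+\xi$ while still below row $r$. Therefore
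$$\xi>k\quad\Longrightarrow\quad\ell_r-r\ge tr^{2/3}. \tag{9}$$

For $s\in\{0,2k,-2k\}$ put $u_s=(s,-s)$, and define
$$f_s(x)=L(u_s,z_x)-X_{z_x},\qquad H(x)=L(z_x,\mathbf n).$$
Then $f_s(x)+H(x)$ is the passage time, or free energy, of the paths from $u_s$ to $\mathbf n$ with $\xi=x$.

The functions $f_s$ use only weights strictly below the antidiagonal, so they are jointly independent of $H$. By lattice symmetry, the process $x\mapsto L(u_s,z_x)$ has the law of $x\mapsto F_r(x-s)$, and $H$ has the law of $F_{n-r}$. Note that $n-r\ge r$.

Consider the events
$$\mathcal E_s=\{f_s(4k)-f_s(x)\ge-(M+1)h\ \text{ for all }|x|\le3k\},$$
$$\mathcal R=\{H(4k)-H(x)\ge(M+3)h\ \text{ for all }|x|\le3k\}.$$
By a union bound and the finite third moment of the weights,
$$\mathbb P\Big(\max_{|x|\le4k}|X_{z_x}|>h/2\Big)\le Ck/h^3\le CA^{-6}\le0.05.$$
So Lemma 3(i) gives $\mathbb P(\mathcal E_s)\ge0.9$. Lemma 3(iii) gives $\mathbb P(\mathcal R)\ge e^{-C_1\tau}$. On $\mathcal E_s\cap\mathcal R$,
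$$(f_s+H)(x)\le(f_s+H)(4k)-2h\qquad\text{for all }|x|\le3k. \tag{10}$$

### Proof of (a)

The point $\xi(\gamma^*)$ maximizes $f_0+H$. By (10), $|\xi(\gamma^*)|>3k$ on $\mathcal E_0\cap\mathcal R$. Reflection in the diagonal shows that $\xi(\gamma^*)$ has a symmetric law. Hence
$$\mathbb P\big(\xi(\gamma^*)>3k\big)\ge\tfrac12\,\mathbb P(\mathcal E_0)\,\mathbb P(\mathcal R)\ge0.45\,e^{-C_1\tau}.$$
By (8), (9) and $t\ge1$, this proves (a). ∎

### Proof of (b)

Let $Q_\pm=Q_{u_{\pm2k},\mathbf n}$. On $|x|\le r-2k$ define $D=f_{2k}-f_{-2k}$. By (1), $D$ is nondecreasing. Also
$$D(k)-D(-k)=\big[L(u_{2k},z_k)-L(u_{2k},z_{-k})\big]+\big[L(u_{-2k},z_{-k})-L(u_{-2k},z_k)\big],$$
and each bracket has the law of $F_r(-k)-F_r(-3k)$. By Lemma 3(ii), the event $\mathcal D=\{D(k)-D(-k)\ge2c_1h\}$ has probability at least $0.9$. Since $\mathcal R$ is independent of the $f_s$, the event
$$\mathcal G=\mathcal E_{2k}\cap\mathcal E_{-2k}\cap\mathcal D\cap\mathcal R$$
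has probability at least $0.7\,e^{-C_1\tau}$.

*On $\mathcal G$, both polymers avoid the window.* By (10), and because $k\le h^3$ and $h$ is large,
$$Q_\pm(|\xi|\le3k)\le7k\,e^{-2h}\le e^{-h}. \tag{11}$$

*On $\mathcal G$, one of them stays on its own side.* Put $D_*=L(u_{2k},\mathbf n)-L(u_{-2k},\mathbf n)$. Then
$$Q_+(\xi=x)=e^{D(x)-D_*}\,Q_-(\xi=x)\qquad\text{for }|x|\le r-2k.$$
This range contains every $x\le-k$ charged by $Q_+$ and every $x\ge k$ charged by $Q_-$. On $\mathcal D$, either $D(-k)\le D_*-c_1h$ or $D(k)\ge D_*+c_1h$. Since $D$ is nondecreasing, the first case gives $Q_+(\xi\le-k)\le e^{-c_1h}$, and the second gives $Q_-(\xi\ge k)\le e^{-c_1h}$.

Together with (11), this shows that on $\mathcal G$,
$$\max\{Q_+(\xi>3k),\ Q_-(\xi<-3k)\}\ge1-2e^{-c_1h}.$$
The two random variables in the maximum have the same law, by reflection. Hence
$$\mathbb P\big(Q_+(\xi>3k)\ge1-2e^{-c_1h}\big)\ge0.35\,e^{-C_1\tau}. \tag{12}$$

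*Return to a diagonal pair of endpoints.* Let $Q'=Q_{u_{2k},\,\mathbf n+u_{2k}}$. For $x\le y$, inequality (1) applied to $z_x\preceq z_y$ and $\mathbf n\preceq\mathbf n+u_{2k}$ gives
$$Q'(\xi=x)\,Q_+(\xi=y)\le Q_+(\xi=x)\,Q'(\xi=y).$$
Summing over $x\le3k<y$ yields $Q'(\xi>3k)\ge Q_+(\xi>3k)$. By translation, $Q'(\xi>3k)$ has the law of $Q_{\mathbf 0,\mathbf n}(\xi>k)$. So (12) gives
$$\mathbb P\big(Q_{\mathbf 0,\mathbf n}(\xi>k)\ge1-2e^{-c_1h}\big)\ge0.35\,e^{-C_1\tau}.$$

We may assume $c_1A^2\ge2$, and then $2e^{-c_1h}\le e^{-t^2r^{1/3}}$ by (8). The quenched bound now follows from (8) and (9). The bound on the expectation follows because $1-e^{-t^2r^{1/3}}\ge1-e^{-1}\ge e^{-t^3}$. ∎

## 5. Proof of the comparison lemma

This section contains no new ideas. Step 2 is the exit-point argument of Emrah, Janjigian and Seppäläinen [9], based on an identity of Rains [12]. For its use in polymer models see Landon and Sosoe [11].

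Keep the weights $X_z$ on $\{1,2,\dots\}^2$ and put weight $0$ at the origin. For $|a|,|b|<\mu/2$, put independent weights with law $\nu_a$ at the points $(i,0)$, $i\ge1$, and with law $\nu_{-b}$ at the points $(0,j)$, $j\ge1$. We realize these weights for all $a,b$ at once, as quantile transforms of independent uniform variables. In this environment write
$$G^{a,b}(z)=L(\mathbf 0,z),\qquad U^a(z)=L((1,0),z),\qquad W^b(z)=L((0,1),z).$$
The family $\nu_a$ is stochastically increasing, so $U^a$ is nondecreasing in $a$. In both models, for $z\neq\mathbf 0$,
$$\max(U^a,W^b)\le G^{a,b}\le\max(U^a,W^b)+1. \tag{13}$$

We quote the following result.

**Burke property** ([4, Lemma 4.2] for LPP; [14, Theorem 3.3] for the polymer). *Let $G=G^{a,a}$ and fix a down-right lattice path in the quadrant. The increments $G(i,j)-G(i-1,j)$ along its horizontal edges and $G(i,j)-G(i,j-1)$ along its vertical edges are mutually independent. They have laws $\nu_a$ and $\nu_{-a}$ respectively.*

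For $|x|\le m$ let $w_x=(m+1+x,m+1-x)$. Realize the profile as $F_m(x)=L((1,1),w_x)$, and put $S(x)=G^{\theta,\theta}(w_x)$. By the Burke property, $S$ is a $\theta$-walk. Note that $|y_\theta|\le m$, and let $(p,q)=w_{y_\theta}$.

**Step 1: if $U^\theta(p,q)\le W^\theta(p,q)$, then (4) holds.**

By (1) with starting points $(0,1)\preceq(1,0)$, the difference $U^\theta(w_x)-W^\theta(w_x)$ is nondecreasing in $x$. It is therefore nonpositive for $x\le y_\theta$. For these $x$, (13) gives
$$W^\theta(w_x)\le S(x)\le W^\theta(w_x)+1.$$
Now apply (1) with starting points $(0,1)\preceq(1,1)$. For $x\le y\le y_\theta$ it gives
$$F_m(y)-F_m(x)\ge W^\theta(w_y)-W^\theta(w_x)\ge S(y)-S(x)-1.$$

**Step 2: $\mathbb P\big(U^\theta(p,q)>W^\theta(p,q)\big)\le2e^{-c|\theta|^3m}$.**

Put $\Phi(s)=p\Lambda(s)-q\Lambda(-s)$. We first show that
$$\mathbb E\,e^{(b-a)G^{a,b}(p,q)}=e^{\Phi(b)-\Phi(a)}. \tag{14}$$
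Split $G^{a,b}(p,q)$ into $G^{a,b}(p,0)$ and $G^{a,b}(p,q)-G^{a,b}(p,0)$. The factor $e^{(b-a)G^{a,b}(p,0)}$ changes the law of the first $p$ horizontal boundary weights from $\nu_a$ to $\nu_b$, and contributes $e^{p(\Lambda(b)-\Lambda(a))}$. Under the new law, the Burke property makes the second part a sum of $q$ independent $\nu_{-b}$ variables. It contributes $e^{q(\Lambda(-a)-\Lambda(-b))}$. This proves (14).

From now on all passage times are evaluated at $(p,q)$. Let $\lambda=|\theta|/4$ and $a=\theta+\lambda$. If $U^\theta>W^\theta$, then $U^a>W^{a-\lambda}$, and so by (13)
$$G^{a,a-\lambda}\le U^a+1\le G^{a,a+\lambda}+1.$$
Markov's inequality, the Cauchy–Schwarz inequality and (14) give
$$
\begin{aligned}
\mathbb P(U^\theta>W^\theta)&\le e^{\lambda/2}\Big(\mathbb E\,e^{\lambda G^{a,a+\lambda}}\Big)^{1/2}\Big(\mathbb E\,e^{-\lambda G^{a,a-\lambda}}\Big)^{1/2}\\
&\le2\exp\Big(\tfrac12\big[\Phi(a+\lambda)-2\Phi(a)+\Phi(a-\lambda)\big]\Big)\\
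&=2\exp\big(\tfrac12\lambda^2\Phi''(s)\big)
\end{aligned}
$$
for some $s\in[\theta,\theta+|\theta|/2]\subset[-\mu/4,\mu/4]$.

It remains to bound
$$\Phi''(s)=(m+1)\big[\Lambda''(s)-\Lambda''(-s)\big]+y_\theta\big[\Lambda''(s)+\Lambda''(-s)\big].$$
Since $\Lambda'''$ and $\Lambda''$ are positive and continuous, the first bracket divided by $s$ and the second bracket both lie in an interval $[c,C]$ that does not depend on $K$. Hence
$$\Phi''(s)\le\begin{cases}(-c/2+C/K)\,|\theta|m&\text{if }\theta<0,\\[2pt](3C-cK)\,|\theta|m&\text{if }\theta>0.\end{cases}$$
Take $K=\max(1,6/\mu,4C/c)$. In both cases $\Phi''(s)\le-c|\theta|m/4$. This proves Step 2, and with it Lemma 2. ∎

## 6. Why (b) has $r^{1/3}$ and not $n^{1/3}$

**Proposition 4.** *In the polymer, for fixed $r\ge1$, $t\ge1$ and $\kappa>0$,*
$$\lim_{n\to\infty}\mathbb P\Big(Q_{\mathbf 0,\mathbf n}\{\ell_r-r\ge tr^{2/3}\}\ge1-e^{-\kappa n^{1/3}}\Big)=0.$$

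*Proof.* A path through $(r,r)$ has $\ell_r\le r$. So, in the notation of Section 4, the event in question implies
$$e^{\kappa n^{1/3}}\le\frac1{Q_{\mathbf 0,\mathbf n}(\xi=0)}=\sum_{|x|\le r}e^{f_0(x)-f_0(0)}\,e^{H(x)-H(0)}.$$
Neither $f_0$ nor the number of terms depends on $n$. For $x\le0$, Lemma 2 with $\theta=-1/K$ and $m=n-r$ gives $H(x)-H(0)\le S(x)-S(0)+1$ with probability tending to $1$. The law of this upper bound does not depend on $n$. The case $x>0$ follows by symmetry. Thus the sum is tight as $n\to\infty$, while $e^{\kappa n^{1/3}}\to\infty$. ∎
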